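\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hil}{\mathcal H}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\csr}{csr}
\DeclareMathOperator{\gsr}{gsr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\KTh}{K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stable ranks of $\ell^1$-algebras, free subgroups\\ and stably free modules}
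\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $\ell^1$-algebra of an acylindrically hyperbolic group has infinite Bass stable rank. We also disprove Nica's conjecture that $\ell^1(G)$ and $C^*_r(G)$ have the same connected and general stable ranks. For a certain virtually free group, and for a quotient of every acylindrically hyperbolic group, both ranks of $\ell^1(G)$ are infinite although $C^*_r(G)$ has stable rank one.

\medskip

\noindent \textsc{AMS 2020} \textit{Mathematics subject classification:} Primary 19B10; 19A13; 43A20; 20F65
\end{abstract}

\noindent If a countable group $G$ satisfies the conjectures of Bost and of Baum--Connes, then the inclusion of $\ell^1(G)$ in $C^*_r(G)$ is an isomorphism in $\KTh$-theory. One would like to know how much of this is true before stabilisation. The relevant invariants of a unital Banach algebra $A$ are its general, connected, Bass and topological stable ranks, which satisfy
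\begin{equation}\label{Eq:Order}
\gsr A\ \leq\ \csr A\ \leq\ \bsr A+1\ \leq\ \tsr A+1
\end{equation}
(see \cite{Rie83}, or \cite{Nic11}, Theorem~3.3). The first of them tells us from which rank on stably free modules are free.

Nica showed that $\gsr$ and $\csr$, like $\KTh$-theory, are preserved by dense spectral homomorphisms. This applies to the above inclusion if $G$ has polynomial growth. By analogy with the Bost conjecture, he suggested that
\begin{equation}\label{Eq:Nica}
\gsr \ell^1(G)=\gsr C^*_r(G)\qquad\text{and}\qquad \csr\ell^1(G)=\csr C^*_r(G)
\end{equation}
should hold in general; see the discussion of Example~10.6 in \cite{Nic11}. For groups of subexponential growth, the equality of the topological stable ranks is proved in \cite{Flo25}.

The right-hand sides of (\ref{Eq:Nica}) are well understood for groups with some negative curvature. If $G$ is acylindrically hyperbolic, then $\tsr C^*_r(G)=1$. This was shown for free products in \cite{DHR97}, for groups with trivial finite radical in \cite{GO20}, and in general in \cite{Rau24}. It implies $\gsr C^*_r(G)=1$ (\cite{Nic11}, Proposition~3.5) and $\csr C^*_r(G)\leq 2$. These values form the first row of the following table, and the present article supplies the other two.
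\[
\begin{array}{l|cccc}
 & \gsr & \csr & \bsr & \tsr\\ \hline
C^*_r(G),\ G \text{ acylindrically hyperbolic} & 1 & \leq 2 & 1 & 1\\
\ell^1(G),\ G \text{ acylindrically hyperbolic} & & & \infty & \infty\\
\ell^1(G),\ G \text{ as constructed in Section~\ref{Sec:Trees}} & \infty & \infty & \infty & \infty
\end{array}
\]
The second row covers all non-elementary hyperbolic groups, most mapping class groups and $\mathrm{Out}(F_n)$ for $n\geq2$. The groups in the third row are acylindrically hyperbolic as well, so (\ref{Eq:Nica}) fails for them as badly as it can. They include a virtually free group and groups with property~(T).

The plan is the same in both cases: we construct a unitary representation of $G$ which kills some prescribed elements of $\C G$. It extends to $\ell^1(G)$ but not to $C^*_r(G)$, and it detects the failure of cancellation.

\medskip

Section~\ref{Sec:Ranks} contains two criteria for infinite stable rank. The first is a version of the familiar obstruction given by Cuntz isometries, compare \cite{Rie83} and \cite{Nic11}.

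In Section~\ref{Sec:Subgroups}, linear relations are carried over from a representation of a free subgroup to a representation of the ambient group. We use the Dehn filling theory of \cite{DGO17} and \cite{Sun20}. The tensor product that we form is a representation-theoretic counterpart of the wreath-like products of Chifan, Ioana, Osin and Sun \cite{CIOS23}. The Bass stable rank is then computed in Section~\ref{Sec:Bass}.

In Section~\ref{Sec:Trees}, we construct stably free modules from a group acting on a tree with finite stabilisers. That cancellation can be destroyed by universally identifying projective modules is an idea of Bergman \cite{Ber74}; see \cite{AG11} for its use with full and reduced C$^*$-algebras.

We do not determine the general and connected stable ranks of $\ell^1(G)$ for free groups $G$, and our finitely generated examples in the third row all have torsion. We comment on this at the end.

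\smallskip

Notation: Groups are countable and discrete. Algebras are complex and unital, and so are their homomorphisms. Hilbert spaces are non-zero. If $\pi$ is a unitary representation of $G$, then $I(\pi)$ is its kernel in $\C G$, whereas $\ker\pi$ is its kernel in $G$. The normal closure of a subgroup $N$ in the ambient group is $\ncl N$.

\section{Stable ranks and representations}\label{Sec:Ranks}

Let $A$ be an algebra, and let $\Lg_n(A)$ be the set of $n$-tuples which generate $A$ as a left ideal. Following \cite{Nic11}, Definition~3.1, each stable rank is the least $n\geq1$ with the respective property below, and it is $\infty$ if there is no such $n$. For the last two, $A$ has to be a Banach algebra.
\begin{itemize}
\item $\bsr A$: for every $(a_1,\dots,a_{n+1})\in\Lg_{n+1}(A)$ there are $x_1,\dots,x_n\in A$ such that $(a_i+x_ia_{n+1})_{i\leq n}\in\Lg_n(A)$.
\item $\gsr A$: if $m\geq n$ and $P$ is a right $A$-module with $P\oplus A\cong A^m$, then $P\cong A^{m-1}$.
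\item $\tsr A$: the set $\Lg_n(A)$ is dense in $A^n$.
\item $\csr A$: the set $\Lg_m(A)$ is connected for all $m\geq n$.
\end{itemize}

Our arguments use only one property of the $\ell^1$-norm, so we give it a name.

\begin{definition}
An \emph{intermediate algebra} for a group $G$ is an algebra $A$ together with homomorphisms $\C G\to A\to C^*(G)$ whose composition is the canonical map to the full group C$^*$-algebra.
\end{definition}

\noindent Examples are $\C G$, $\ell^1(G)$, the Beurling algebras $\ell^1(G,\omega)$ with $\omega\geq1$, and $C^*(G)$. Every unitary representation of $G$ extends to every intermediate algebra.

\subsection{The Bass stable rank}

We say that elements $s_1,s_2,t_1,t_2$ of an algebra satisfy the \emph{Leavitt relations} if
\begin{equation}\label{Eq:Leavitt}
t_ks_l=\delta_{kl}\quad (k,l=1,2),\qquad s_1t_1+s_2t_2=1.
\end{equation}

\begin{proposition}\label{Prop:Bass}
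Let $\pi\colon A\to B$ be a surjective homomorphism onto a non-zero algebra. If $B$ contains elements that satisfy the Leavitt relations, then $\bsr A=\infty$.
\end{proposition}

\begin{proof}
Let $n\geq1$. Define
\[
a_i:=t_2t_1^{i-1},\quad b_i:=s_1^{i-1}s_2\quad(1\leq i\leq n),\qquad a_{n+1}:=t_1^n,\quad b_{n+1}:=s_1^n.
\]
By (\ref{Eq:Leavitt}) we have $a_ib_j=\delta_{ij}$ and $\sum_{i=1}^{n+1}b_ia_i=1$. Choose lifts $\tilde a_i,\tilde b_i\in A$ for $i\leq n$, and put $z:=1-\sum_{i\leq n}\tilde b_i\tilde a_i$. Then $(\tilde a_1,\dots,\tilde a_n,z)$ belongs to $\Lg_{n+1}(A)$, and $\pi(z)=b_{n+1}a_{n+1}$.

Given $x_1,\dots,x_n\in A$, consider
\[
w:=b_{n+1}-\sum_{j\leq n}b_j\,\pi(x_j)\,b_{n+1}\in B.
\]
We have $a_{n+1}w=1$, so $w\neq0$. For $i\leq n$ we get
\[
\pi(\tilde a_i+x_iz)\,w=-\pi(x_i)b_{n+1}+\pi(x_i)b_{n+1}=0.
\]
Hence the elements $\tilde a_i+x_iz$ do not generate $A$ as a left ideal. So no $n$ has the property that defines $\bsr A$.
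\end{proof}

\subsection{The general stable rank}

A right $A$-module $Q$ is \emph{stably free of rank $r$} if $Q\oplus A^k\cong A^{k+r}$ for some $k$. Equivalently, $Q$ is finitely generated and projective with $[Q]=r[A]$ in $\KTh_0(A)$.

\begin{proposition}\label{Prop:General}
Let $Q$ be stably free of rank $r\geq1$. Assume that $Q\otimes_AX=0$ for some non-zero left $A$-module $X$. Then none of the modules $Q^n$ has a direct summand isomorphic to $A$, and $\gsr A=\infty$.
\end{proposition}

\begin{proof}
The first claim holds because $Q^n\otimes_AX=0$ and $A\otimes_AX\cong X\neq0$.

Suppose that $\gsr A$ is finite, and take $n\geq\gsr A$. There is a $k$ such that $Q^n\oplus A^k\cong A^{k+nr}$. All the numbers $k+nr,\dots,1+nr$ are at least $\gsr A$, so we may cancel the $k$ copies of $A$ one after the other. This gives $Q^n\cong A^{nr}$, which contradicts the first claim.
\end{proof}

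\section{Linear relations and subgroups}\label{Sec:Subgroups}

If $\sigma$ is a unitary representation of a subgroup of $G$, then the induced representation does not in general vanish on $I(\sigma)$. It does so for a normal subgroup with an invariant ideal, and we shall reduce matters to this case.

\subsection{Normal subgroups}

\begin{lemma}\label{Lem:Induction}
Let $M$ be a normal subgroup of $G$. Let $\sigma$ be a unitary representation of $M$ such that $I(\sigma)$ is invariant under conjugation by $G$. Then $\pi:=\Ind_M^G\sigma$ satisfies $I(\pi)\cap\C M=I(\sigma)$.
\end{lemma}

\begin{proof}
The restriction of $\pi$ to $M$ is the direct sum of the representations $\sigma\circ\Ad g^{-1}$, where $g$ runs through a transversal of $M$. Each of them has the kernel $gI(\sigma)g^{-1}=I(\sigma)$ in $\C M$.
\end{proof}

\begin{definition}
Let $H$ be a subgroup of $G$, let $N$ be a normal subgroup of $H$, and write $M:=\ncl N$. The triple $(G,H,N)$ has the \emph{Cohen--Lyndon property} if there is a left transversal $T$ of $HM$ in $G$ such that $M$ is the free product of the subgroups $tNt^{-1}$, $t\in T$.
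\end{definition}

\noindent We can replace $T$ with $t_0^{-1}T$ for any $t_0\in T$, so we always assume that $1\in T$.

\begin{proposition}\label{Prop:Transfer}
Let $(G,H,N)$ have the Cohen--Lyndon property, and let $q$ be a unitary representation of $H$. Then there is a unitary representation $\pi$ of $G$ such that
\[
I(\pi)\cap\C N=I(q)\cap\C N.
\]
\end{proposition}

\begin{proof}
Let $q$ act on $\Hil$. Let $D:=\bigotimes_{t\in T}B(\Hil)$ be the algebraic tensor product, spanned by the elementary tensors with almost all factors equal to $1$. Write $\iota_t\colon B(\Hil)\to D$ for the inclusions. The spatial norm is a C$^*$-norm on $D$, so we can regard $D$ as a $*$-algebra of operators on a Hilbert space. Because $M$ is a free product, the formula
\[
\sigma(tnt^{-1}):=\iota_t(q(n)),\qquad t\in T,\ n\in N,
\]
defines a unitary representation $\sigma$ of $M$. Each $\sigma(\mu)$, $\mu\in M$, is an elementary tensor of unitaries. As $\iota_1$ is injective, we have $I(\sigma)\cap\C N=I(q)\cap\C N$. By Lemma~\ref{Lem:Induction}, it remains to show that $I(\sigma)$ is invariant under conjugation.

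Fix $g\in G$. For every $t\in T$ there is a unique $t'\in T$ with $gt\in t'HM=Mt'H$, and $t\mapsto t'$ is a permutation of $T$. Write $gt=\mu_t\,t'\,h_t$ with $\mu_t\in M$ and $h_t\in H$. Express $\sigma(\mu_t)$ as an elementary tensor of unitaries, and let $w_t$ be its factor at the place $t'$. For $n\in N$ we obtain
\[
\sigma(g\,tnt^{-1}g^{-1})=\sigma(\mu_t)\,\iota_{t'}\big(q(h_tnh_t^{-1})\big)\,\sigma(\mu_t)^{-1}
=\iota_{t'}\big(\Ad(w_tq(h_t))(q(n))\big).
\]
There is an automorphism $\alpha$ of $D$ with $\alpha\circ\iota_t=\iota_{t'}\circ\Ad(w_tq(h_t))$ for all $t$. By the last display, the homomorphisms $\sigma\circ\Ad g$ and $\alpha\circ\sigma$ agree on every free factor of $M$, so they are equal. It follows that $g^{-1}I(\sigma)g=I(\sigma)$.
\end{proof}

\subsection{Free subgroups of acylindrically hyperbolic groups}

A group is acylindrically hyperbolic if and only if it has a proper infinite hyperbolically embedded subgroup (\cite{Osi16}, Theorem~1.2). Apart from this characterisation, we need only the following facts about such subgroups.
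\begin{enumerate}
\item[(H1)] If $G$ is acylindrically hyperbolic and $n\geq1$, then $G$ has a hyperbolically embedded subgroup of the form $F_n\times K$ with $F_n$ free of rank $n$ and $K$ finite (\cite{DGO17}, Theorem~6.14).
\item[(H2)] If $H$ is hyperbolically embedded in $G$, then $H\cap gHg^{-1}$ is finite for all $g\in G\setminus H$ (\cite{DGO17}, Proposition~4.33).
\item[(H3)] If $H$ is hyperbolically embedded in $G$, then there is a finite set $\Phi\subseteq H\setminus\{1\}$ such that the following holds for every normal subgroup $N$ of $H$ which is disjoint from $\Phi$. The triple $(G,H,N)$ has the Cohen--Lyndon property (this is the main result of \cite{Sun20}), and the natural map $H/N\to G/\ncl N$ is injective with hyperbolically embedded image (\cite{DGO17}, Theorem~7.19).
\end{enumerate}

Now let $G$ be acylindrically hyperbolic. We make some choices that will be used again in the later sections. Let $H=F\times K$ be as in (H1), with $F$ free on $x_1,\dots,x_4$, and let $\Phi$ be as in (H3). Since $F$ is residually finite, it has a normal subgroup $N$ of finite index $m$ which is disjoint from $\Phi$. Then $N$ is normal in $H$, and it contains the elements
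\[
y_i:=x_i^m,\qquad i=1,\dots,4.
\]
The triple $(G,H,N)$ has the Cohen--Lyndon property. Passing to the powers $y_i$ costs nothing:

\begin{lemma}\label{Lem:Roots}
For any unitaries $u_1,\dots,u_4$ on a Hilbert space, there is a unitary representation $q$ of $H$ on that space with $q(y_i)=u_i$ for all $i$.
\end{lemma}

\begin{proof}
By Borel functional calculus, each $u_i$ has a unitary $m$-th root. Send $x_i$ to this root and $K$ to $1$.
\end{proof}

\noindent Together with Proposition~\ref{Prop:Transfer}, this gives:

\begin{corollary}\label{Cor:Relations}
For any unitaries $u_1,\dots,u_4$ on a Hilbert space, there is a unitary representation $\pi$ of $G$ such that the operators $\pi(y_i)^{\pm1}$ satisfy exactly the same non-commutative polynomial relations as the $u_i^{\pm1}$.
\end{corollary}

\section{The Bass stable rank and acylindrically hyperbolic groups}\label{Sec:Bass}

Let $s_1$ and $s_2$ be isometries on $\ell^2(\N)$ with $s_1s_1^*+s_2s_2^*=1$. Together with $t_k:=s_k^*$ they satisfy (\ref{Eq:Leavitt}). A self-adjoint contraction $a$ equals $\frac12(u+u^{-1})$ for the unitary $u=a+i\sqrt{1-a^2}$. Applying this to the real and imaginary parts of $s_1$ and $s_2$, we find unitaries $u_1,\dots,u_4$ such that, for $k=1,2$,
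\begin{align*}
s_k&=\tfrac12\big(u_{2k-1}+u_{2k-1}^{-1}\big)+\tfrac i2\big(u_{2k}+u_{2k}^{-1}\big),\\
t_k&=\tfrac12\big(u_{2k-1}+u_{2k-1}^{-1}\big)-\tfrac i2\big(u_{2k}+u_{2k}^{-1}\big).
\end{align*}
The Leavitt relations thus become polynomial relations in the $u_i^{\pm1}$, and Corollary~\ref{Cor:Relations} yields the following.

\begin{corollary}\label{Cor:Leavitt}
Every acylindrically hyperbolic group $G$ has a unitary representation $\pi$ such that $\pi(\C G)$ contains elements satisfying the Leavitt relations.
\end{corollary}

\noindent If $A$ is an intermediate algebra, then we can apply Proposition~\ref{Prop:Bass} to the surjection $A\to\pi(A)$. We arrive at the second row of the table.

\begin{theorem}\label{Thm:Bass}
Let $G$ be an acylindrically hyperbolic group. Then every intermediate algebra for $G$ has infinite Bass stable rank. In particular,
\[
\bsr\ell^1(G)=\tsr\ell^1(G)=\infty.
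\]
\end{theorem}

\noindent The conclusion also holds for every group that has an acylindrically hyperbolic quotient, because the representation in Corollary~\ref{Cor:Leavitt} can be pulled back.

\begin{remark}
The algebra $\pi(\ell^1(G))$ has infinite general stable rank as well. This says nothing about $\ell^1(G)$ itself: in the proof of Proposition~\ref{Prop:Bass}, we had to change the last entry of the tuple $(a_1,\dots,a_{n+1})$ in order to lift it. So for (\ref{Eq:Nica}) we need modules that are defined over the group algebra from the start.
\end{remark}

\section{Group actions on trees and stably free modules}\label{Sec:Trees}

We first treat a single virtually free group. After that, we use Section~\ref{Sec:Subgroups} to place infinitely many homomorphic images of it in a quotient of any acylindrically hyperbolic group.

\subsection{A virtually free group}

Let $E:=(\Z/2\Z)^3$, written multiplicatively, and fix $h_0\in E\setminus\{1\}$. Let $\Gamma$ be the multiple HNN extension in which all seven involutions of $E$ become conjugate:
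\[
\Gamma:=\big\langle\, E,\ r_h\ \ (h\in E\setminus\{1,h_0\})\ \big|\ r_h\,h\,r_h^{-1}=h_0\,\big\rangle .
\]
It acts cocompactly and with finite stabilisers on its Bass--Serre tree, and it maps onto the free group of rank six. So $\Gamma$ is virtually free and not virtually cyclic; in particular, it is acylindrically hyperbolic.

For a character $\psi$ of $E$, let $e_\psi:=\frac18\sum_{h\in E}\psi(h)h$ be the corresponding idempotent in $\C\Gamma$. We denote the trivial character by $\mathbf 1$ and fix a non-trivial character $\chi$. Define
\[
Q:=(e_{\mathbf 1}\,\C\Gamma)^{2}\oplus(e_\chi\,\C\Gamma)^{14}.
\]
For every left $\C\Gamma$-module $X$ we have
\begin{equation}\label{Eq:Fibre}
Q\otimes_{\C\Gamma}X\cong(e_{\mathbf 1}X)^2\oplus(e_\chi X)^{14}.
\end{equation}

\begin{lemma}\label{Lem:StablyFree}
The module $Q$ is stably free of rank two.
\end{lemma}

\begin{proof}
Let $p_\psi$ be the class of $e_\psi$ in $\KTh_0(\C\Gamma)$, so $\sum_\psi p_\psi=[1]$. For $h\in E\setminus\{1\}$ we have $\frac12(1+h)=\sum_{\psi(h)=1}e_\psi$. These seven idempotents are conjugate in $\C\Gamma$. Hence the class
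\[
c:=\sum_{\psi(h)=1}p_\psi
\]
does not depend on $h$.

Let $\varphi$ be a non-trivial character, and add up this equation for the three involutions $h\in\ker\varphi$. The characters $\mathbf 1$ and $\varphi$ occur three times. Any other character is non-trivial on $\ker\varphi\cong(\Z/2\Z)^2$, so it occurs exactly once. Therefore
\[
3c=[1]+2p_{\mathbf 1}+2p_\varphi .
\]
This shows that $2p_\varphi=2p_\chi$ for all seven non-trivial $\varphi$. It follows that
\[
[Q]=2p_{\mathbf 1}+14p_\chi=2p_{\mathbf 1}+\sum_{\varphi\neq\mathbf 1}2p_\varphi=2\,[1].\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Rho}
There is a unitary representation $\rho$ of $\Gamma$ with $\rho(e_{\mathbf 1})=\rho(e_\chi)=0$.
\end{lemma}

\begin{proof}
Let $E$ act on $\Hil:=\bigoplus_{\psi\neq\mathbf 1,\chi}\ell^2(\N)$, by the character $\psi$ on the summand with index $\psi$. Then $e_{\mathbf 1}$ and $e_\chi$ act as zero.

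Let $h\in E\setminus\{1\}$. Four characters of $E$ take the value $1$ at $h$, four take the value $-1$, and we have left out only two. So both eigenspaces of $h$ on $\Hil$ are infinite-dimensional and separable. Hence there is a unitary on $\Hil$ that conjugates the action of $h$ to the action of $h_0$. For $h\neq h_0$, we let $r_h$ act by such a unitary.
\end{proof}

\begin{theorem}\label{Thm:VirtuallyFree}
The group $\Gamma$ satisfies
\[
\gsr\ell^1(\Gamma)=\csr\ell^1(\Gamma)=\infty,\qquad \gsr C^*_r(\Gamma)=1,\qquad \csr C^*_r(\Gamma)\leq2,
\]
although the inclusion $\ell^1(\Gamma)\to C^*_r(\Gamma)$ is an isomorphism in $\KTh$-theory. In particular, both equations in (\ref{Eq:Nica}) are false for $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:StablyFree}, the module $Q\otimes_{\C\Gamma}\ell^1(\Gamma)$ is stably free of rank two. By (\ref{Eq:Fibre}) and Lemma~\ref{Lem:Rho}, its tensor product with the $\ell^1(\Gamma)$-module $\Hil$ is zero. So Proposition~\ref{Prop:General} gives $\gsr\ell^1(\Gamma)=\infty$, and (\ref{Eq:Order}) gives $\csr\ell^1(\Gamma)=\infty$. The values for $C^*_r(\Gamma)$ were recalled in the introduction.

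Because $\Gamma$ acts on an oriented tree with finite vertex stabilisers, its Bost assembly map is bijective by \cite{Par09}, Theorem~4.2; see also \cite{Laf02}. The action is proper, so $\Gamma$ is a-T-menable, and the Baum--Connes assembly map is bijective by \cite{HK01}. The second map is the composition of the first with the map induced by the inclusion, so the latter is bijective too.
\end{proof}

\subsection{Quotients of acylindrically hyperbolic groups}

The following lemma is a variant of the embedding of Higman, Neumann and Neumann \cite{HNN49} which keeps track of representations.

\begin{lemma}\label{Lem:HNN}
For every group $\Lambda_0$ there are a group $\Lambda$ with three generators and a homomorphism $\Lambda_0\to\Lambda$ with the following property: for every unitary representation $\rho_0$ of $\Lambda_0$, there is a unitary representation of $\Lambda$ with infinite image whose pull-back to $\Lambda_0$ is a multiple of $\rho_0$.
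\end{lemma}

\begin{proof}
Write $\Lambda_0=\{g_k:\ k\in\N\}$. Let $F_2$ be free on $a$ and $b$, with regular representation $\lambda$. The elements $c_k:=b^kab^{-k}$ freely generate a subgroup $C$ of $F_2$. Put
\[
\Lambda:=\big\langle\,\Lambda_0\times F_2,\ t\ \big|\ tc_kt^{-1}=g_kc_k\ \ (k\in\N)\,\big\rangle .
\]
This group is generated by $a$, $b$ and $t$.

Let $\Lambda_0\times F_2$ act by $\rho_0\otimes\lambda$. The restriction of $\lambda$ to $C$ is a multiple of the regular representation of $C$. By Fell's absorption principle, the representations $c_k\mapsto1\otimes\lambda(c_k)$ and $c_k\mapsto\rho_0(g_k)\otimes\lambda(c_k)$ of $C$ are therefore unitarily equivalent. Let $t$ act by a unitary that conjugates the first to the second.
\end{proof}

\begin{definition}
A group $L$ \emph{separates copies of $Q$} if there are homomorphisms $\theta_i\colon\Gamma\to L$ and unitary representations $\pi_j$ of $L$, for $i,j\in\N$, such that
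\[
\pi_j(\theta_i(e_{\mathbf 1}))=\pi_j(\theta_i(e_\chi))=0\quad\Longleftrightarrow\quad i=j.
\]
\end{definition}

\noindent The free product $\Lambda_0$ of countably many copies of $\Gamma$ is such a group: let $\pi_j$ be $\rho$ on the $j$-th copy and trivial on all the others. By Lemma~\ref{Lem:HNN}, there is hence a group $\Lambda$ with three generators which separates copies of $Q$ by means of representations $\tilde\rho_j$ with infinite image.

\begin{proposition}\label{Prop:Quotient}
Every acylindrically hyperbolic group $G$ has an acylindrically hyperbolic quotient which separates copies of $Q$.
\end{proposition}

\begin{proof}
We use $H=F\times K$, $N$ and $y_1,\dots,y_4$ from Section~\ref{Sec:Subgroups}. If $H=G$, then $G$ maps onto $\Lambda*\Z$. This group is acylindrically hyperbolic and retracts onto $\Lambda$, so we are done. Assume from now on that $H\neq G$.

Let $l_1,l_2,l_3$ generate $\Lambda$, and put $l_4:=1$. By Lemma~\ref{Lem:Roots}, there are unitary representations $q_j$ of $H$ with $q_j(y_i)=\tilde\rho_j(l_i)$ for $i=1,\dots,4$. Define
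\[
q:=\bigoplus_jq_j,\qquad\tilde\rho:=\bigoplus_j\tilde\rho_j,\qquad N_0:=N\cap\ker q,\qquad\overline G:=G/\ncl{N_0}.
\]
We have $\tilde\rho(\Lambda)\subseteq q(N)$, which gives a homomorphism
\[
\theta\colon\ \Lambda\ \overset{\tilde\rho}{\longrightarrow}\ q(N)\ \cong\ N/N_0\ \longrightarrow\ \overline G.
\]
By Proposition~\ref{Prop:Transfer}, there are unitary representations $\pi_j$ of $G$ with $I(\pi_j)\cap\C N=I(q_j)\cap\C N$. If $n\in N_0$, then $n-1\in I(q_j)$, so $\pi_j(n)=1$. Hence we can regard $\pi_j$ as a representation of $\overline G$.

Let $a\in\C\Lambda$. Replace each group element $l$ that occurs in $a$ with some $n\in N$ such that $q(n)=\tilde\rho(l)$. This produces an element $\tilde a\in\C N$ which maps to $\theta(a)$ in $\C\overline G$ and satisfies $q_j(\tilde a)=\tilde\rho_j(a)$ for all $j$. Consequently,
\[
\pi_j(\theta(a))=0\quad\Longleftrightarrow\quad q_j(\tilde a)=0\quad\Longleftrightarrow\quad\tilde\rho_j(a)=0.
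\]
So $\overline G$ separates copies of $Q$.

It remains to see that $\overline G$ is acylindrically hyperbolic. The subgroup $N_0$ is normal in $H$ and disjoint from $\Phi$, so $H/N_0$ is hyperbolically embedded in $\overline G$ by (H3). It is infinite because it contains a copy of $\tilde\rho(\Lambda)$. Suppose that it is all of $\overline G$. Then $H\ncl N=G$, so the Cohen--Lyndon transversal for $(G,H,N)$ is $\{1\}$, and $N=\ncl N$ is normal in $G$. As $N$ is infinite and $H\neq G$, this contradicts (H2). Thus $H/N_0$ is a proper infinite hyperbolically embedded subgroup of $\overline G$.
\end{proof}

\begin{theorem}\label{Thm:Quotients}
Every acylindrically hyperbolic group has an acylindrically hyperbolic quotient $\overline G$ with the following properties.
\begin{enumerate}
\item For every $n\geq1$, there are infinitely many pairwise non-isomorphic stably free $\ell^1(\overline G)$-modules of rank $2n$ that have no non-zero free direct summand. They all become free over $C^*_r(\overline G)$.
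\item All four stable ranks of $\ell^1(\overline G)$ are infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\overline G$ from Proposition~\ref{Prop:Quotient}, with homomorphisms $\theta_i\colon\Gamma\to\overline G$ and representations $\pi_j$ on Hilbert spaces $X_j$. Put $A:=\ell^1(\overline G)$, and let $Q_i:=Q\otimes_{\C\Gamma}A$ be formed by means of $\theta_i$. By Lemma~\ref{Lem:StablyFree}, the module $Q_i^n$ is stably free of rank $2n$. By (\ref{Eq:Fibre}), we have $Q_i^n\otimes_AX_j=0$ if and only if $i=j$. So for fixed $n$, the modules $Q_i^n$ are pairwise non-isomorphic.

Proposition~\ref{Prop:General} shows that they have no non-zero free summand and that $\gsr A=\infty$. The other three ranks are infinite by (\ref{Eq:Order}). Finally, $\gsr C^*_r(\overline G)=1$, so every stably free module over this algebra is free.
\end{proof}

\noindent We can start, for instance, from a cocompact lattice in $\mathrm{Sp}(2,1)$. Property~(T) passes to quotients, so we obtain:

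\begin{corollary}
There is a group $G$ with property~(T) such that $\tsr C^*_r(G)=1$ and $\gsr\ell^1(G)=\csr\ell^1(G)=\infty$.
\end{corollary}

\begin{remark}
If one asks only for a finite discrepancy, then the second equation in (\ref{Eq:Nica}) already fails for a simple reason, and without torsion. The space $\Lg_m(\ell^1(\Z^d))$ is a retract of $\Lg_m(\ell^1(\Z^d*\Z))$. Hence
\[
\csr\ell^1(\Z^d*\Z)\ \geq\ \csr\ell^1(\Z^d)\ =\ \lceil d/2\rceil+1,
\]
where the last value is taken from \cite{Nic11}, Sections~5 and~6. On the other hand, $\csr C^*_r(\Z^d*\Z)\leq2$. The lower bound that one gets from an abelian retract is limited by the number of generators of the group.

We do not know a finitely generated torsion-free group $G$ with $\gsr\ell^1(G)=\infty$. For a free group $F_n$, our method cannot work. The unitary group of a Hilbert space is connected in norm, so an idempotent matrix over $\ell^1(F_n)$ that vanishes in one unitary representation also vanishes in the trivial one. It therefore cannot define a stably free module of positive rank. We leave open whether all finitely generated projective $\ell^1(F_n)$-modules are free.
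\end{remark}

\end{document}
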